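# A SHORT PROOF OF LEMMERMEYER'S CRITERIA FOR NON-CONGRUENT NUMBERS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Let $p\equiv l\equiv 1 \bmod 8$ be primes with $(p/l)=+1$. Lemmermeyer used five residue symbols to bound the rank of $y^2=x(x^2-p^2l^2)$ and to exhibit subgroups of the associated Tate-Shafarevich groups. We obtain all 32 cases of his theorem at once by evaluating a quadratic character in two ways. The proof uses no genus theory, no Cassels pairing and no reciprocity law other than the quadratic law over $\mathbb Q$.

## 1. INTRODUCTION

A positive integer $k$ is non-congruent exactly when $E: y^2=x(x^2-k^2)$ has rank $0$. If $k=pl$ for primes $p\equiv l\equiv 1\bmod 8$ with $(p/l)=+1$, a first descent shows only that the rank is at most $4$. Improving on work of Lagrange [4], Lemmermeyer [5, Theorem 16 and Table 3] sorted these curves into 32 classes and proved that the rank is at most $2$ in 31 of them and is $0$ in 16 of them. This article gives a short proof of his theorem, including its assertions about Tate-Shafarevich groups.

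**Notation.** Throughout, $p\equiv l\equiv 1\bmod 8$ are distinct primes and $k=pl$. Let $\phi$ be the isogeny from $E$ to $\widehat E: y^2=x(x^2+4k^2)$ whose kernel is generated by $(0,0)$, and let $\psi$ be its dual. The Selmer groups $S^{(\phi)},S^{(\psi)}\subset\mathbb Q^\times/\mathbb Q^{\times2}$ contain the images $W^{(\phi)}$ of $\widehat E(\mathbb Q)$ and $W^{(\psi)}$ of $E(\mathbb Q)$ under the usual $x$-coordinate maps, and

$$\text{III}(E/\mathbb Q)[\phi]=S^{(\phi)}/W^{(\phi)},\qquad \text{III}(\widehat E/\mathbb Q)[\psi]=S^{(\psi)}/W^{(\psi)}.$$

We write $\sim$ for equality in $\mathbb Q^\times/\mathbb Q^{\times2}$ and $V$ for the subgroup $\langle-1,2,p,l\rangle$.

Let $\Pi,\Lambda\in\mathbb Z[\sqrt2]$ have norms $p$ and $l$, and let $[\cdot/\cdot]$ be the quadratic residue symbol of $\mathbb Z[\sqrt2]$. The five symbols of [5] are written additively as $r,a,b,s,t\in\mathbb F_2$, where

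$$(-1)^r=\Big[\frac\Pi\Lambda\Big],\quad(-1)^a=\Big(\frac lp\Big)_4,\quad(-1)^b=\Big(\frac pl\Big)_4,\quad(-1)^s=\Big(\frac{-4}p\Big)_8,\quad(-1)^t=\Big(\frac{-4}l\Big)_8.$$

The first three are used only when $(p/l)=+1$. Since $(1\pm i)^4=-4$, the symbol $(-4/q)_8$ is the quadratic character of $1\pm i$ modulo a prime $q\equiv1\bmod 8$.

Two routes to the theorem are available. The proof in [5] examines seven $\phi$-torsors and eight cases of a $\psi$-torsor. It draws on Burde's law, reciprocity in $\mathbb Z[\sqrt{\pm2}]$, Scholz's results on the class group of $\mathbb Q(\sqrt{2l})$ and a parity theorem of Cassels. The second route is the Cassels pairing, applied to such curves by Wang [11] and others. Xu [12, Lemma 2.3 and Proposition 3.4] recently computed its full matrix for $k=pl$, and Lemmermeyer's table can be read off from his result. That computation rests on the construction of the pairing and on Cassels's description of it by tangent forms [1]. The entries are then converted into quartic and Rédei symbols. The matrix in Section 4 below is Xu's in another basis, and the formula for its Pfaffian is also his. His method proves more than the theorem considered here.

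Our contribution is a direct derivation. Halving a rational point produces two numbers in $\mathbb Q(i,\sqrt2,\sqrt p,\sqrt l)$. We find their quadratic characters at $p$ once by reduction, and once by writing a Frobenius element as a product of squares. Comparing the answers gives linear equations that hold for all torsors simultaneously (Proposition 5).

Several ingredients have a history. The form in Lemma 2 is a version of Rédei's triple symbol [7, 10]. Reading such symbols from a Frobenius element expanded in squares and commutators is familiar from the theory of pro-2 Galois groups; see Morishita [6] and Gärtner [3]. Smith [9] showed that extensions of this kind govern 4-Selmer groups of quadratic twists. For prime $k$, Evink, Top and Top [2] replaced the second descent by a first descent over $\mathbb Q(\sqrt k)$. No result of these papers is used below.

## 2. PRELIMINARIES

Besides the first descent as presented in [8, Chapter X], we use Kummer theory, quadratic reciprocity, the splitting of primes in $\mathbb Q(\zeta_l)$, and Legendre's theorem. The last says that $u^2=mv^2+cw^2$ has a nontrivial integral solution if $m$ and $c$ are coprime squarefree integers, not both negative, each a square modulo the other.

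**2.1. The first descent.** The map $\delta(x,y)=(x+k,\,x)$ embeds $E(\mathbb Q)/2E(\mathbb Q)$ in $V\times V$. With the usual convention at points of order 2,

$$\delta(E[2])=\{(1,1),\ (k,-1),\ (2k,k),\ (2,-k)\}.\tag{1}$$

The Selmer group $S^{(2)}$ consists of the pairs in $V\times V$ that come from local points at $\infty$, $2$, $p$ and $l$. The second projection maps $S^{(2)}$ into $S^{(\psi)}$ and $\operatorname{im}\delta$ onto $W^{(\psi)}$. Over $\mathbb Q$ or a completion, the points on which the second component of $\delta$ is trivial are the points $\psi(X,Y)$, and for these $x+k=(X+2k)^2/4X$. Hence

$$S^{(\phi)}=\{d:(d,1)\in S^{(2)}\},\qquad W^{(\phi)}=\{d:(d,1)\in\operatorname{im}\delta\}.\tag{2}$$

**Lemma 1.** *We have $S^{(2)}\subseteq\langle2,p,l\rangle\times\langle-1,p,l\rangle$. If $(p/l)=+1$, then equality holds, and the two factors are $S^{(\phi)}$ and $S^{(\psi)}$.*

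*Proof.* Real points have $x+k\ge0$. For a 2-adic point with $y\neq0$, the valuation $v_2(x)$ is even: if it is nonzero, then $v_2(y^2)$ equals $v_2(x)$ or $3v_2(x)$. This gives the inclusion, and also $S^{(\psi)}\subseteq\langle-1,p,l\rangle$.

Let $(p/l)=+1$. A pair in $\langle p,l\rangle\times\langle p,l\rangle$ is trivial at $\infty$ and $2$. At $p$, where $-1$, $2$ and $l$ are squares, it agrees with one of the pairs (1), and likewise at $l$. So these pairs lie in $S^{(2)}$. Together with (1) they generate the whole product. □

**2.2. A bilinear form.** For the rest of this section let $(p/l)=+1$. Embed $K=\mathbb Q(i,\sqrt2,\sqrt p,\sqrt l)$ in $\mathbb Q_p(\sqrt p)$, choosing the image of $\sqrt2$ so that $\Pi$ is not a unit. The residue field is $\mathbb F_p$. Define a homomorphism $\chi:K^\times\to\mathbb F_2$ by

$$(-1)^{\chi(\gamma)}=(\eta/p)\qquad\text{if }\gamma=(\sqrt p)^n\eta\text{ with }\eta\text{ a local unit.}$$

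It vanishes on $-1$, $2$, $l$, $i$ and $\sqrt p$. Let $\Gamma\subset K^\times$ be the group of elements with even valuation at every prime not dividing $2k$.

**Lemma 2.** *There is a symmetric bilinear form $\beta:V\times V\to\mathbb F_2$ with the following property. Let $u_j,v_j,m_j$ be finitely many rational numbers such that $m_j$ and $n_j=u_j^2-m_jv_j^2$ represent classes in $V$. If $\gamma=\prod_j(u_j+v_j\sqrt{m_j})$ lies in $\Gamma$, then*

$$\chi(\gamma)=\sum_j\beta(m_j,n_j).$$

The individual factors need not lie in $\Gamma$.

*Proof.* The field $L=K(\sqrt\Gamma)$ is Galois over $\mathbb Q$ and unramified at the primes not dividing $2k$. It has finite degree by [8, Proposition VIII.1.6]. The squares in $\operatorname{Gal}(L/\mathbb Q)$ generate the subgroup whose fixed field is the compositum of all quadratic subfields of $L$. By the restriction on ramification, this compositum is $K$.

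Kummer theory gives $\tau\in\operatorname{Gal}(L/K)$ with $\tau\sqrt\gamma=(-1)^{\chi(\gamma)}\sqrt\gamma$ for all $\gamma\in\Gamma$. We can therefore write $\tau=\sigma_1^2\cdots\sigma_N^2$. Extend each $\sigma_\nu$ to $\overline{\mathbb Q}$, and extend $\tau$ by the same formula. Put

$$\beta(m,n)=\#\{\nu:\ \sigma_\nu\text{ changes the signs of both }\sqrt m\text{ and }\sqrt n\}\bmod 2.$$

This is symmetric and bilinear.

Now let $g^2=u+v\sqrt m$ and $n=u^2-mv^2\ne0$, and let $\sigma$ be an automorphism of $\overline{\mathbb Q}$. If $\sigma$ fixes $\sqrt m$, then $\sigma g=\pm g$ and $\sigma^2g=g$. Otherwise $g\cdot\sigma g=\pm\sqrt n$, and applying $\sigma$ gives $\sigma^2g/g=\sigma\sqrt n/\sqrt n$. Thus

$$\sigma^2g=\pm g,\ \text{ with the minus sign exactly when }\sigma\text{ moves both }\sqrt m\text{ and }\sqrt n.\tag{3}$$

It follows that $\tau g=(-1)^{\beta(m,n)}g$. Multiplying over the factors of $\gamma$ proves the lemma. □

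**2.3. The values of the form.**

**Lemma 3.** *We have $\beta(c,-pc)=0$ for all $c\in V$, and*

$$\begin{aligned}
\beta(p,-1)&=0,&\beta(p,2)&=\chi(\sqrt2),&\beta(p,l)&=a,\\
\beta(l,-1)&=a+b,&\beta(l,2)&=r,&\beta(l,l)&=b,
\end{aligned}$$

$$\beta(2,-1)=\chi(1+i)=\chi(1+\sqrt2)=s.$$

*Moreover, $r$ is unchanged when $p$ and $l$ are interchanged.*

*Proof.* Lemma 2 applied to $1+i$ and $1+\sqrt2$ gives the last displayed line. Applied to $\sqrt c$, it gives $\beta(c,-c)=\chi(\sqrt c)$ for $c=-1,2,l$.

Let $(m,c)$ be one of $(p,-1)$, $(p,2)$, $(p,l)$, $(k,2)$. By Legendre's theorem, $u^2-mv^2=cw^2$ has a solution in pairwise coprime integers, and then $uw$ is prime to $m$. A prime of $K$ not dividing $2k$ divides at most one of $u\pm v\sqrt m$, so $u+v\sqrt m\in\Gamma$. Modulo $\sqrt p$ we have $u+v\sqrt m\equiv u\equiv\pm w\sqrt c$. Hence

$$\beta(m,c)=\chi(\sqrt c)+\chi(w).\tag{4}$$

Since $m\equiv1\bmod8$ is a square modulo every odd prime factor of $w$, quadratic reciprocity gives $(w/m)=+1$.

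For $m=p$ this means $\chi(w)=0$. So $\beta(p,c)=\chi(\sqrt c)=\beta(c,-c)$ for $c=-1,2,l$. This proves the first row, and also $\beta(c,-pc)=0$ for these $c$. For $c=p$ the latter identity is $\beta(p,-1)=0$. It follows for all $c\in V$, because $c\mapsto\beta(c,-pc)$ is a homomorphism by the symmetry of $\beta$.

For $(m,c)=(k,2)$, equation (4) now gives $\beta(l,2)=\chi(w)$. Lemma 2 also gives $\beta(2,l)=\chi(\Lambda)$, so $[\Lambda/\Pi]=(w/p)$. Interchanging $p$ and $l$ and keeping the same $w$, we get $[\Pi/\Lambda]=(w/l)$. The two symbols agree because $(w/k)=+1$. This proves both assertions about $r$.

Finally, write the quartic subfield of $\mathbb Q(\zeta_l)$ as $\mathbb Q(\sqrt{\theta_l})$ with $\theta_l\in\mathbb Q(\sqrt l)$. As this field is cyclic, the norm of $\theta_l$ is $l$ times a square. As it is unramified outside $l$, we have $\theta_l\in\Gamma$, and $\theta_l$ has even valuation in $\mathbb Q_p$. So $\beta(l,l)=\chi(\theta_l)$ vanishes exactly when $p$ splits completely in this field, that is, when $(p/l)_4=+1$. Thus $\beta(l,l)=b$, and $\beta(l,-pl)=0$ yields $\beta(l,-1)=a+b$. □

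## 3. THE CASE $k=pl$

**3.1. The case $(p/l)=-1$.** This subsection is needed only for Corollary 7. It condenses the argument of [5, Proposition 8].

**Proposition 4.** *If $(p/l)=-1$ and $s\ne t$, then $E$ has rank $0$.*

*Proof.* The group $E(\mathbb Q_p)/2E(\mathbb Q_p)$ has order 4, so by (1) its image under $\delta$ is $\langle k\rangle\times\langle k\rangle$. As $l$ is not a square in $\mathbb Q_p$, Lemma 1 gives $\operatorname{im}\delta\subseteq\langle2,k\rangle\times\langle-1,k\rangle$.

Suppose that the rank is positive. By (1) and (2), $\widehat E$ has a rational point $(X,Y)$ with $X\sim d\in\{2,k,2k\}$. Write $X/2k=m/n$ with coprime positive integers $m,n$. Then $m^2+n^2\sim d$ and $2mn\sim kd$, so $m\ne n$. Modulo an odd prime factor of $m-n$ we have $m^2+n^2\equiv2mn\not\equiv0$, so $k$ is a nonzero square there. Hence $\big(\frac{m-n}k\big)=+1$.

It remains to see that $\big(\frac{m-n}q\big)=(-4/q)_8$ for $q=p,l$, since this forces $s=t$. If $k\mid d$, then $m$ is a square or twice a square, and $m-n\equiv m(1\pm i)$ modulo $q$. If $d=2$, then $m+ni$ is a unit times $(1+i)$ times a square in $\mathbb Z[i]$. In this case $q\mid mn$, so $m+ni\equiv m-n$ or $-i(m-n)$ modulo $q$. As $2$ and $i$ are squares modulo $q$, the claim follows in both cases. □

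**3.2. The case $(p/l)=+1$.** The next proposition covers the $\phi$-part and the $\psi$-part together.

**Proposition 5.** *Let $(p/l)=+1$, and let $(x,y)\in E(\mathbb Q)$ with $y\ne0$ satisfy*

$$x+k\sim d=2^{d_2}p^{d_p}l^{d_l},\qquad x\sim e=p^{e_p}l^{e_l}.$$

*Then the following equations hold in $\mathbb F_2$:*

$$s\,d_2+(a+b)\,d_l+(a+s)\,e_p+b\,e_l=0,\tag{5}$$

$$(r+s)\,d_2+(a+s)\,d_p+a\,d_l+r\,e_l=0.\tag{6}$$

*Proof.* Put $\xi=x/k$. Then $\xi\sim ke$, $\xi+1\sim kd$ and $\xi-1\sim kde$, so $K$ contains

$$\alpha_0=\sqrt\xi,\qquad\alpha_+=\sqrt{\xi+1},\qquad\alpha_-=\sqrt{\xi-1}.$$

The signs will be fixed below. The classical formula for halving a point suggests considering

$$\gamma_1=(\alpha_0+\alpha_+)(\alpha_0+\alpha_-),\qquad\gamma_2=(\alpha_++\alpha_0)(\alpha_++\alpha_-).$$

Both numbers lie in $\Gamma$. Indeed, let $\mathfrak q\nmid2k$ be a prime of $K$, and let $\alpha,\alpha'$ be two of the three roots. Then $(\alpha+\alpha')(\alpha-\alpha')\in\{\pm1,\pm2\}$ is a unit at $\mathfrak q$. If $\xi$ is integral at $\mathfrak q$, it follows that $\alpha+\alpha'$ is a unit. Otherwise all three roots have the same valuation $h<0$. One of $\alpha\pm\alpha'$ then has valuation $h$, and so the other has valuation $-h$. In either case $\gamma_1$ and $\gamma_2$ have even valuation.

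*First evaluation.* We apply Lemma 2 to

$$\frac{\gamma_1}{\alpha_0^2}=\Big(1+\sqrt{1+\tfrac1\xi}\Big)\Big(1+\sqrt{1-\tfrac1\xi}\Big),\qquad
\frac{\gamma_2}{\alpha_+^2}=\Big(1+\sqrt{1-\tfrac1{\xi+1}}\Big)\Big(1+\sqrt{1-\tfrac2{\xi+1}}\Big).$$

Using bilinearity and $\beta(c,-pc)=0$, we find

$$\begin{aligned}
\chi(\gamma_1)&=\beta(de,-ke)+\beta(d,ke)=\beta(d,-1)+\beta(e,l),\\
\chi(\gamma_2)&=\beta(de,kd)+\beta(e,2kd)=\beta(d,-l)+\beta(e,2).
\end{aligned}$$

By Lemma 3 this says

$$\begin{aligned}
\chi(\gamma_1)&=s\,d_2+(a+b)\,d_l+a\,e_p+b\,e_l,\\
\chi(\gamma_2)&=(r+s)\,d_2+a\,d_p+a\,d_l+\chi(\sqrt2)\,e_p+r\,e_l.
\end{aligned}\tag{7}$$

*Second evaluation.* The number $\xi(\xi+1)(\xi-1)=y^2/k^3$ has odd $p$-adic valuation. If $\xi$ is not $p$-integral, all three factors have the same odd valuation, so $d_p=e_p=0$. We then choose the signs so that $\alpha_\pm/\alpha_0\equiv1\bmod\sqrt p$, which gives $\gamma_1/\alpha_0^2\equiv\gamma_2/\alpha_+^2\equiv4$.

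Otherwise one factor has positive odd valuation and the other two are units. For suitable signs, the residues modulo $\sqrt p$ are as follows.

| $\xi$ | $(d_p,e_p)$ | $(\alpha_0,\alpha_+,\alpha_-)$ | $\gamma_1$ | $\gamma_2$ |
|---|---|---|---|---|
| $0$ | $(1,0)$ | $(0,1,i)$ | $i$ | $1+i$ |
| $-1$ | $(0,1)$ | $(i,0,i\sqrt2)$ | $-(1+\sqrt2)$ | $-\sqrt2$ |
| $1$ | $(1,1)$ | $(1,\sqrt2,0)$ | $1+\sqrt2$ | $\sqrt2\,(1+\sqrt2)$ |

In every case,

$$\chi(\gamma_1)=s\,e_p,\qquad\chi(\gamma_2)=s\,d_p+\chi(\sqrt2)\,e_p.$$

Comparison with (7) gives (5) and (6). □

## 4. THE MAIN RESULT

**Theorem 6** (Lemmermeyer). *Let $p\equiv l\equiv1\bmod8$ be primes with $(p/l)=+1$, and let $U$ be the group given in Table 1.*

(i) *We have $W^{(\phi)}\subseteq U$. Hence every complement of $U$ in $\langle2,p,l\rangle$ embeds in $\text{III}(E/\mathbb Q)[\phi]$.*

(ii) *If $U$ has order $1$ or $4$, then $\text{III}(\widehat E/\mathbb Q)[\psi]=\langle p\rangle$ has order $2$.*

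(iii) *The rank of $E$ is at most $4$, and it is at most $2$ unless $U=\langle2,p,l\rangle$.*

(iv) *If $U=1$, then $E$ has rank $0$, $\text{III}(E/\mathbb Q)[\phi]=\langle2,p,l\rangle$ and $\text{III}(E/\mathbb Q)[2]\simeq(\mathbb Z/2\mathbb Z)^4$.*

| $(r,a,b)$ | $(s,t)=(0,0)$ | $(0,1)$ | $(1,0)$ | $(1,1)$ |
|---|---|---|---|---|
| $(0,0,0)$ | $\langle2,p,l\rangle$ | $\langle p\rangle$ | $\langle l\rangle$ | $1$ |
| $(0,0,1)$ | $\langle2\rangle$ | $\langle2p\rangle$ | $1$ | $\langle2pl\rangle$ |
| $(0,1,0)$ | $\langle2\rangle$ | $1$ | $\langle2l\rangle$ | $\langle2pl\rangle$ |
| $(0,1,1)$ | $\langle2,pl\rangle$ | $1$ | $1$ | $1$ |
| $(1,0,0)$ | $\langle p,l\rangle$ | $\langle p\rangle$ | $\langle l\rangle$ | $1$ |
| $(1,0,1)$ | $1$ | $1$ | $\langle2l\rangle$ | $1$ |
| $(1,1,0)$ | $1$ | $\langle2p\rangle$ | $1$ | $1$ |
| $(1,1,1)$ | $\langle2p,2l\rangle$ | $1$ | $1$ | $1$ |

TABLE 1. The group $U$.

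Read row by row, these entries correspond to the 32 lines of [5, Table 3]. There $U$ appears in the column $W^{(\phi)}$, and the column $\text{III}[\phi]$ lists a complement of $U$.

*Proof.* Let $H$ be the group of pairs $(d,e)\in\operatorname{im}\delta$ with $e\in\langle p\rangle$. By (1) and Lemma 1, $H$ is a complement of $\delta(E[2])$ in $\operatorname{im}\delta$. So $\dim H$ is the rank of $E$, and it is at most $4$. By (2), $W^{(\phi)}=\{d:(d,1)\in H\}$. If $e_p$ vanishes on $H$, then $W^{(\psi)}=\langle-1,k\rangle$, so $\text{III}(\widehat E/\mathbb Q)[\psi]=\langle p\rangle$ has order $2$.

Every nontrivial element of $H$ comes from a point with $y\ne0$. It therefore satisfies (5) and (6), as well as the equations $(5')$ and $(6')$ obtained by interchanging $p$ and $l$. Since $e_l=0$, the latter read

$$t\,d_2+(a+b)\,d_p+a\,e_p=0,\qquad (r+t)\,d_2+b\,d_p+(b+t)\,d_l+r\,e_p=0.$$

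Take the sum of all four equations, followed by (5), $(5')$ and (6). This gives

$$\begin{pmatrix}0&s&t&r+s\\ s&0&a+b&a+s\\ t&a+b&0&a\\ r+s&a+s&a&0\end{pmatrix}
\begin{pmatrix}d_2\\ d_p\\ d_l\\ e_p\end{pmatrix}=0.\tag{8}$$

The matrix is alternating, so its determinant is the square of its Pfaffian

$$\Delta=at+bs+st+r(a+b).$$

- Suppose that $\Delta=1$. These are the sixteen entries with $U=1$. Then $H$ is trivial, so the rank is $0$, $W^{(\phi)}=1$, and $e_p$ vanishes on $H$. By Lemma 1, $\text{III}(E/\mathbb Q)[2]=S^{(2)}/\delta(E[2])$ has order $64/4=16$.

- Suppose that $\Delta=0$ and $(a+b,t,s)\ne(0,0,0)$. The upper left $3\times3$ block has rank $2$, and its kernel is spanned by $(a+b,t,s)$. So $\dim H\le2$ and $W^{(\phi)}\subseteq\langle2^{a+b}p^tl^s\rangle$. These are the twelve entries of order $2$.

- Suppose that $a+b=s=t=0$ and $(r,a)\ne(0,0)$. Then (8) says that $e_p=0$ and $r\,d_2+a(d_p+d_l)=0$. So $\dim H\le2$, and we obtain the three entries of order $4$.

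In the remaining entry all five symbols vanish, and Lemma 1 already gives everything that is claimed. □

As [5] does not fix a notion of density for pairs of primes, we use the one that Chebotarev's theorem supplies directly. We take the relative natural density in $l$ for fixed $p$, and then its mean value over $p$.

**Corollary 7.** *Among the pairs of primes $p\equiv l\equiv1\bmod8$ with either prescribed value of $(p/l)$, those for which $E$ has rank $0$ have density at least $\frac12$. Among the pairs with $(p/l)=+1$, those for which $E$ has rank $4$ have density at most $\frac1{32}$.*

*Proof.* Fix $p$ and put $K_0=\mathbb Q(i,\sqrt2,\sqrt p)$. The primes $l\equiv1\bmod 8$ with $(p/l)=+1$ are those that split completely in $K_0$. For them, $r,a,b,t$ are the quadratic characters of $\Pi,\theta_p,\sqrt p,1+i$ at any prime of $K_0$ above $l$, where $\theta_p$ is defined as in the proof of Lemma 3.

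Let $\sigma$ multiply $i,\sqrt2,\sqrt p$ by $(-1)^{z_1},(-1)^{z_2},(-1)^{z_3}$. By (3), $\sigma^2$ multiplies the square roots of these four numbers by signs with exponents

$$z_2z_3,\qquad z_3,\qquad z_3+z_1z_3,\qquad z_1z_2.$$

These functions on $\mathbb F_2^3$ are linearly independent, and every $\sigma^2$ fixes $K_0$. So the four numbers are independent modulo squares in $K_0$. By Chebotarev's theorem, $(r,a,b,t)$ is equidistributed.

In particular, $1+i$ and $p$ are independent modulo squares in $\mathbb Q(i,\sqrt2)$. Hence $t$ is also equidistributed among the $l$ with $(p/l)=-1$, and $s$ is equidistributed as $p$ varies. Each entry of Table 1 thus has density $\frac1{32}$, and $s\ne t$ for half of the pairs with $(p/l)=-1$. Now apply Theorem 6 and Proposition 4. □

The analogous density bounds for $p\equiv l\equiv3,5,7\bmod8$ come from earlier criteria of Lagrange [4] (see [5, Section 4]). They are separate from Theorem 6 and are not reproved here.

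**An Example.** For $p=17$ and $l=89$ we have $(r,a,b,s,t)=(0,0,1,1,1)$. The solutions of (8) are spanned by $(1,1,1,0)$ and $(0,0,1,1)$. They are attained by the rational points with $x/k=1513/1225$ and $x/k=89/64$. So for $k=1513$ the rank is exactly $2$.
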